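\documentclass{llncs}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Nset}{\mathbb{N}}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\Qset}{\mathbb{Q}}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Sset}{\mathbb{S}}
\newcommand{\Eset}{\mathbb{E}}
\newcommand{\e}{\epsilon}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\set}[1]{\{#1\}}

\title{Disambiguation and Determinization Are Decidable over Every
Finitely Generated Commutative Ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Disambiguation and Determinization over Commutative Rings}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We characterize the weighted automata that have an unambiguous
equivalent, and those that have a deterministic equivalent, over any
semiring contained in a commutative Noetherian ring. This covers all
finitely generated commutative semirings with cancellative addition,
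as well as the probability and expectation semirings. An automaton can
be disambiguated exactly when pumping any \emph{two} loops multiplies
its value by constant factors. One loop suffices in the absence of
nilpotent elements, but not in general. We deduce that disambiguability
and determinizability are decidable over every finitely generated
commutative ring, even when the ring is part of the input. Such results
were known for fields and for some integral domains. We also extend the
noncommutative P\'olya theorem to reduced rings and their subsemirings,
and show that both problems are PSPACE-hard over the expectation
semiring.
\end{abstract}

\section{Introduction}

Speech and language processing systems store their models and their
hypotheses as weighted automata, and the choice of semiring determines
what such an automaton computes. The tropical semiring gives the cost of
the best path with a given label, and the probability semiring gives the
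total probability of these paths. The expectation semiring
\cite{Eisner2002} and its second-order version \cite{LiEisner2009} also
give the moments and gradients needed for training. Polynomial weights
describe models with parameters.

An automaton is much easier to use when it is \emph{unambiguous}, so
that the value of a string is the weight of a single path, or better
still \emph{deterministic}. Neither form can always be reached. Mohri
and Riley \cite{MohriRiley2014} gave a disambiguation algorithm to
complement weighted determinization \cite{Mohri1997}, together with
sufficient conditions for its termination in the tropical semiring. They
asked which weighted automata have an unambiguous equivalent, and what
the answer is in other semirings.

Two cases have since been settled. For the tropical semiring over the
integers, Almagor, Arbel and Sheinvald proved that determinizability
\cite{AAS1} and disambiguability \cite{AAS2} are decidable. For fields,
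Bell and Smertnig \cite{BS2021} proved a conjecture of Reutenauer: an
automaton can be disambiguated if and only if its nonzero values lie in
a finitely generated multiplicative group. Their theorem extends to
completely integrally closed domains. They then showed that both
problems are decidable over number fields, other effective fields and
the integers \cite{BS2023}. Complexity bounds were obtained by
Benalioua, Lhote and Reynier \cite{BLR2024}, and by Jecker, Mazowiecki
and Purser \cite{JMP2024} for polynomially ambiguous automata over
$\Qset$. These results do not reach general rings. The expectation
semiring, for instance, has nilpotent elements, and the criterion of
\cite{BS2021} is false for it. Even for an integral domain, the answer
may differ from the answer over its field of fractions.

This paper answers the question of Mohri and Riley for every subsemiring
$\Sset$ of a commutative Noetherian ring. We prove that the function $f$
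computed by an automaton over $\Sset$ is computed by an unambiguous one
if and only if, for all strings $x, y, w, y', z$, there are $N \geq 1$
and $r, r' \in \Sset$ such that
\[
f(x\, y^{iN} w\, y'^{jN} z) = r^{i-1}\, r'^{j-1}\, f(x\, y^{N} w\, y'^{N} z)
\qquad \text{for all } i, j \geq 1 .
\]
Determinizability has a similar characterization with one loop. Like the
twins property, these conditions concern loops, but they depend only on
$f$ and they are necessary as well as sufficient. We use them to decide
both problems over all finitely generated commutative algebras over
$\Zset$ or $\Qset$. We are not aware of an earlier decision procedure
that covers infinite rings with nilpotent elements.

The proof builds an unambiguous automaton over a residue field, lifts it
through the nilpotent ideals one step at a time, and finally brings its
weights back into $\Sset$. The first stage is a two-sided variant of the
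linear hull construction of \cite{BS2021,BS2023}. A pumping criterion
was used in \cite{JMP2024} for polynomially ambiguous automata, and
pumping several loops at once was used in \cite{CDL2023} to measure
polynomial growth. Our results have two limitations. The proofs use
subtraction, so they say nothing about idempotent semirings, and the
decision procedure comes with no bound on its running time.

Section~\ref{sec:prelim} fixes the notation and states two algebraic
lemmas. Section~\ref{sec:field} introduces the loop conditions and
treats fields. Section~\ref{sec:ring} contains the lifting and descent
stages and proves the characterization. Section~\ref{sec:decide} gives
the decision procedure, and Section~\ref{sec:examples} gives examples
and a lower bound. Three lemmas are proved in the appendix.

\section{Preliminaries}
\label{sec:prelim}

All rings and semirings are commutative, and a subsemiring contains $0$
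and $1$. We write $\e$ for the empty string and $1_L$ for the
characteristic function of a language $L \subseteq \Sigma^*$.

A \emph{weighted finite automaton} (WFA) over a semiring $\Sset$ is a
finite automaton over $\Sigma$ whose initial states, transitions and
final states carry weights in $\Sset$. The weight of an accepting path
is the product of all its weights, including the initial and final ones.
The WFA \emph{computes} the function $f$ that maps $x \in \Sigma^*$ to
the sum of the weights of the accepting paths labeled $x$. In matrix
form, $f(x) = \alpha M_x \beta$, where $\alpha$ is a row, $\beta$ is a
column and $M_{xy} = M_x M_y$. Such functions are called
\emph{recognizable}. They are closed under pointwise sums and products.
Over a field, $f$ is recognizable if and only if its \emph{residuals}
$z \mapsto f(xz)$ span a space of finite dimension. It then has a
\emph{minimal} representation, in which the rows $\alpha M_x$ and the
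columns $M_z \beta$ are spanning sets \cite{BR2011}.

A WFA is \emph{unambiguous} if each string labels at most one accepting
path, and \emph{complete unambiguous} if each string labels exactly one.
It is \emph{deterministic} if it has at most one initial state and at
most one transition for each state and letter. A function is
\emph{unambiguous} or \emph{deterministic over $\Sset$} if it is
computed by such a WFA over $\Sset$. We use the following facts freely.
They all come from the usual union and product constructions.
\begin{itemize}
\item An unambiguous WFA can be completed, by accepting the missing
strings with final weight $0$.
\item If $L$ is regular then $1_L$ is unambiguous, and a pointwise
product of unambiguous functions is unambiguous.
\item If $\Sigma^*$ is partitioned into finitely many regular languages
$L$ and each $f \cdot 1_L$ is unambiguous, then so is $f$.
\item If $f_t$ is unambiguous over $\Sset_t$ for $1 \leq t \leq k$, then
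$(f_1, \ldots, f_k)$ is unambiguous over
$\Sset_1 \times \cdots \times \Sset_k$.
\end{itemize}

A sequence $(a_j)_{j \geq 1}$ in a module has \emph{order $d$} if it
satisfies a linear recurrence with a monic characteristic polynomial
$\chi$ of degree $d$. For a WFA with $n$ states over a ring,
$j \mapsto f(x y^j z)$ has order $n$, by the Cayley--Hamilton theorem.
Over a field $K$, we call an integer $N > d$ \emph{adequate} for $\chi$
if it is divisible by the order of every root of unity that is a
quotient of two nonzero roots of $\chi$, and also by $p^d$ when $K$ has
characteristic $p > 0$.

\begin{lemma}
\label{lem:rec}
Let $(a_j)_{j \geq 1}$ be a sequence in a field $K$ that satisfies the
recurrence given by $\chi$. Let $N$ be adequate for $\chi$, let
$b_j = a_{Nj}$, and let $k \geq 1$.
\begin{enumerate}
\item If $b_{kj} = 0$ for all $j \geq 1$, then $b_j = 0$ for all
$j \geq 1$.
\item If there is $r \in K$ with $b_{k(j+1)} = r\, b_{kj}$ for all
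$j \geq 1$, then $b_2 = \lambda b_1$ for some $\lambda \in K$ that is
$0$ or the $N$th power of a root of $\chi$.
\end{enumerate}
\end{lemma}

The next lemma is a projective form of the theorem of McNaughton and
Zalcstein \cite{MZ1975}, and is proved by the same kind of induction on
the rank.

\begin{lemma}
\label{lem:burnside}
Let $\mathcal M$ be a finitely generated monoid of square matrices over
a field $K$. Suppose that for each $M \in \mathcal M$ there are
$N \geq 1$ and $\lambda \in K$ with $M^{2N} = \lambda M^N$. Then
$\mathcal M$ is finite up to nonzero scalar factors. If $\lambda = 1$ is
always possible, then $\mathcal M$ is finite.
\end{lemma}

\section{Disambiguation over a field}
\label{sec:field}

\subsection{Loop properties}

\begin{definition}
\label{def:loops}
Let $f \colon \Sigma^* \to \Sset$.
\begin{enumerate}
\item $f$ has the \emph{one-loop property} if for all strings $x, y, z$
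there are $N \geq 1$ and $r \in \Sset$ such that
$f(x y^{(j+1)N} z) = r\, f(x y^{jN} z)$ for all $j \geq 1$.
\item $f$ has the \emph{two-loop property} if for all strings
$x, y, w, y', z$ there are $N \geq 1$ and $r, r' \in \Sset$ such that
$a_{i,j} = f(x y^{iN} w y'^{jN} z)$ satisfies
\[
a_{i+1,j} = r\, a_{i,j} \quad \text{and} \quad a_{i,j+1} = r' a_{i,j}
\qquad \text{for all } i, j \geq 1 .
\]
\item $f$ has the \emph{uniform loop property} if for all strings $x, y$
there are $N \geq 1$ and $r \in \Sset$ such that
$f(x y^{2N} z) = r\, f(x y^N z)$ for all $z \in \Sigma^*$.
\end{enumerate}
We call $r$ and $r'$ the \emph{ratios}.
\end{definition}

In the third property, replacing $z$ by $y^{(j-1)N} z$ gives
$f(x y^{(j+1)N} z) = r f(x y^{jN} z)$ for all $j \geq 1$. In all three,
$N$ can therefore be replaced by any multiple $kN$, the ratios being
raised to the power $k$. In particular, the properties are preserved by
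pointwise products. They are also preserved by homomorphisms of
semirings.

\begin{proposition}
\label{prop:necessary}
Over any semiring, deterministic functions have the uniform loop
property and unambiguous functions have the two-loop property. The
uniform loop property implies the two-loop property, which implies the
one-loop property.
\end{proposition}
\begin{proof}
In a deterministic WFA, choose $N$ such that $x y^N$ and $x y^{2N}$ lead
to the same state, or both label no path. In the first case let $r$ be
the weight of the loop labeled $y^N$ at that state. In the second case
any $r$ will do.

In an unambiguous WFA, choose $k$ such that the Boolean transition
matrices of $y^k$ and $y'^k$ are idempotent. If no string
$x y^{ik} w y'^{jk} z$ with $i, j \geq 1$ is accepted, all their values
are $0$. Otherwise all are accepted. By idempotence and the pigeonhole
principle, there is then an accepting path
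\[
\cdot \xrightarrow{\; x y^k \;} q \xrightarrow{\; y^k w y'^k \;} q'
\xrightarrow{\; y'^k z \;} \cdot
\]
with a loop labeled $y^k$ at $q$ and a loop labeled $y'^k$ at $q'$. Let
$c$, $s$ and $s'$ be the weights of the path and of the two loops. By
unambiguity, $f(x y^{ik} w y'^{jk} z) = c\, s^{i-2} s'^{j-2}$ for
$i, j \geq 2$. So $N = 2k$ works.

Assume the uniform loop property. Take $N_1, r$ for the pair $(x, y)$
and $N_2, r'$ for the pair $(x y^{N_1} w, y')$. Then
$f(x y^{iN_1} w y'^{jN_2} z) = r^{i-1} r'^{j-1} f(x y^{N_1} w y'^{N_2} z)$
for $i, j \geq 1$, and $N = N_1 N_2$ gives the two-loop property. The
last implication is the case $y' = \e$. \qed
\end{proof}

\subsection{Construction}

Let $f(x) = \alpha M_x \beta$ be recognizable over a field $K$. We give
$K^n$ the Zariski topology, whose closed sets are the zero sets of
families of polynomials. Let $X_1, X_2, \ldots$ be the finitely many
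irreducible components of the closure of
$\set{\alpha M_x \colon x \in \Sigma^*}$, and let $Y_1, Y_2, \ldots$ be
those of the closure of $\set{M_z \beta \colon z \in \Sigma^*}$. Each
$M_a$ maps each closure into itself, and maps irreducible sets to
irreducible sets. We can therefore fix indices $i \cdot a$, $a \cdot j$,
$i_0$ and $j_0$ with
\[
X_i M_a \subseteq X_{i \cdot a}, \qquad
M_a Y_j \subseteq Y_{a \cdot j}, \qquad
\alpha \in X_{i_0}, \qquad \beta \in Y_{j_0} .
\]

Let $G$ be the unweighted automaton with states $(i, j)$, transitions
\[
(i, a \cdot j) \xrightarrow{\;a\;} (i \cdot a, j),
\]
initial states $(i_0, j)$ and final states $(i, j_0)$. On an accepting
path, the first components are determined from left to right and the
second components from right to left. So every string labels exactly one
accepting path of $G$.

Let $V_i$ be the span of $X_i$. To the state $(i, j)$ we attach the
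space
\[
W_{i,j} = V_i \,/\, \set{u \in V_i \colon u v = 0 \text{ for all } v \in Y_j}.
\]
Multiplication by $M_a$ induces a linear map
$W_{i, a \cdot j} \to W_{i \cdot a, j}$ along each transition. Every
path of $G$ from an initial state thus carries the class of $\alpha$ to
a vector of some $W_{i,j}$. Choose a generator $g$ for each line spanned
by such a vector, when it is nonzero.

The automaton $A'$ has one state $(i, j, g)$ for each chosen generator
$g \in W_{i,j}$. If a transition of $G$ maps $g$ to $\kappa g'$ with
$\kappa \neq 0$, then $A'$ has the corresponding transition from $g$ to
$g'$, with weight $\kappa$. If the class of $\alpha$ in $W_{i_0,j}$ is
$\kappa g$ with $\kappa \neq 0$, then $(i_0, j, g)$ is initial with
weight $\kappa$. Each state $(i, j_0, g)$ is final with weight $g\beta$,
which is well defined because $\beta \in Y_{j_0}$.

\subsection{Properties of the resulting automaton}

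\begin{proposition}
\label{prop:field}
Let $f$ be recognizable over a field $K$ and have the one-loop property.
Then $A'$ is finite, is unambiguous and computes $f$.
\end{proposition}
\begin{proof}
The accepting path of $G$ labeled $x$ has at most one lift to $A'$. If
the lift exists, its weight is $\alpha M_x \beta$. If it does not, the
class of $\alpha$ becomes zero along the path, and
$\alpha M_x \beta = 0$. It remains to show that $A'$ is finite.

Consider a closed path of $G$ at $(i, j)$ with label $y$. Let $N$ be
adequate for the characteristic polynomial of $M_y$, and let
$M = M_y^N$. By the one-loop property and Lemma~\ref{lem:rec}(2), every
pair $(\alpha M_x, M_z \beta)$ lies in one of the closed sets
\[
Z_\lambda = \set{(u, v) \colon u M^2 v = \lambda\, u M v},
\]
where $\lambda \in K$ is $0$ or an eigenvalue of $M$. The union of these
finitely many sets therefore contains the product of the two closures.
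Since $X_i \times Y_j$ is irreducible, it lies in a single $Z_\lambda$.
Hence $M^2$ and $\lambda M$ induce the same map on $W_{i,j}$.

Now let each transition of $G$ act on $\bigoplus_{i,j} W_{i,j}$ by its
induced map on the source summand and by zero on the other summands. A
nonempty product of these maps is zero unless the transitions form a
path. It has square zero unless that path is closed, and closed paths
have just been treated. Lemma~\ref{lem:burnside} applies, so there are
finitely many products up to scalars. Only finitely many lines are
reached. \qed
\end{proof}

\section{Disambiguation over a ring}
\label{sec:ring}

If $\eta^2 = 0$, then $(1 + a\eta)(1 + b\eta) = 1 + (a + b)\eta$.
Nilpotent weights thus allow an unambiguous WFA to add numbers along its
path, and we need an additive counterpart of
Proposition~\ref{prop:field}. This is where the second loop is used. The
lemma is related to the description of recognizable functions of linear
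growth in \cite{Schutzenberger1962,CDL2023}.

\begin{lemma}
\label{lem:additive}
Let $h$ be recognizable over a field $K$. Suppose that for all
$x, y, w, y', z$ there are $N \geq 1$ and $\delta, \delta' \in K$ such
that $a_{i,j} = h(x y^{iN} w y'^{jN} z)$ satisfies
\[
a_{i+1,j} = a_{i,j} + \delta \quad \text{and} \quad
a_{i,j+1} = a_{i,j} + \delta' \qquad \text{for all } i, j \geq 1 .
\]
Then there is a complete unambiguous automaton with weights in $K$ such
that $h(x)$ is the \emph{sum} of the weights on the accepting path
labeled $x$. If $\delta = \delta' = 0$ is always possible, then $h$
takes finitely many values, each on a regular language.
\end{lemma}
\begin{proof}
Take a minimal representation $h(x) = \alpha M_x \beta$. The hypothesis
remains true when $N$ is replaced by a multiple. We may thus use one $N$
for finite sets of strings $x$ and $z$ that give spanning rows and
columns.

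If $\delta = \delta' = 0$ is always possible, this gives, for each $y$,
an $N$ with $M_y^{2N} = M_y^N$. By Lemma~\ref{lem:burnside}, the
matrices $M_y$ form a finite monoid, and both conclusions follow. In
characteristic $p$, replacing $N$ by $pN$ leads to this case.

Suppose that $K$ has characteristic $0$. For each $y$ we obtain a power
$P_y$ of $M_y$, with positive exponent, such that
$P_y^3 - P_y^2 = P_y^2 - P_y$. Let $D_y = P_y^2 - P_y$. Then
$P_y D_y = D_y$, so $P_y^{2k} - P_y^k = k D_y$ for all $k \geq 1$. The
hypothesis gives $a_{2,2} - a_{2,1} - a_{1,2} + a_{1,1} = 0$. When $N$
is a multiple of the exponents defining $P_y$ and $P_{y'}$, the left
side is a positive integer times
$\alpha M_x D_y M_w D_{y'} M_z \beta$. By minimality,
\[
D_y M_w D_{y'} = 0 \qquad \text{for all } y, w, y' .
\]

Let $W$ be the span of the rows of all the matrices $D_y M_w$. It is
invariant under right multiplication by each $M_a$. Each $D_y$ acts as
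zero on $W$ and on the quotient by $W$. In a suitable basis, therefore,
\[
M_x = \begin{pmatrix} A_x & C_x \\ 0 & B_x \end{pmatrix}, \qquad
\alpha = (\alpha_1, \alpha_2), \qquad
\beta = \begin{pmatrix} \beta_1 \\ \beta_2 \end{pmatrix},
\]
where each $A_y$ and each $B_y$ has an idempotent power. By
Lemma~\ref{lem:burnside}, the $A_y$ and the $B_y$ form two finite
monoids. For $x = a_1 \cdots a_m$ we have
\[
h(x) = \alpha_1 A_x \beta_1 + \alpha_2 B_x \beta_2 + \sum_{t=1}^m
\alpha_1 A_{a_1 \cdots a_{t-1}} C_{a_t} B_{a_{t+1} \cdots a_m} \beta_2 .
\]
Take as states the pairs $(A, B)$ of elements of the two monoids. Give
the transition $(A, B_a B) \xrightarrow{a} (A A_a, B)$ the weight
$\alpha_1 A C_a B \beta_2$. Make $(1, B)$ initial with weight
$\alpha_2 B \beta_2$, and $(A, 1)$ final with weight
$\alpha_1 A \beta_1$. Each string $x$ labels exactly one accepting path,
and its weights sum to $h(x)$. \qed
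\end{proof}

We can now lift unambiguous automata through nilpotent ideals. Recall
that an Artinian local ring has finite length, and that its maximal
ideal is nilpotent and consists of all the non-units \cite{AM1969}.

\begin{proposition}
\label{prop:artin}
Let $f$ be recognizable over an Artinian local ring $T$ and have the
two-loop property. Then $f$ is unambiguous over $T$.
\end{proposition}
\begin{proof}
We use induction on the length of $T$. For a field, apply
Proposition~\ref{prop:field}. Otherwise let $\m$ be the maximal ideal,
let $K = T/\m$, and let $I = T\iota$ be a minimal nonzero ideal. Then
$\m\iota = 0$, and $a \mapsto \iota a$ is an isomorphism from $K$ onto
$I$.

By induction, $f$ modulo $I$ is computed by a complete unambiguous WFA
over $T/I$. Lift its weights to $T$ arbitrarily. For a string $x$, let
$u(x)$ be the product of the weights on its accepting path that are
units, and let $c(x)$ be the product of the others. Then
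$f(x) - c(x) u(x) \in I$. The functions $u$ and $u^{-1}$ are
unambiguous. Since $\m$ is nilpotent, a finite automaton can keep track
of the product of the non-units. So $c(x)$ takes finitely many values,
each on a regular language.

Fix one value $c$ and let $L$ be its language. It suffices to show that
\[
f' = f \cdot u^{-1} \cdot 1_L
\]
is unambiguous, because $f \cdot 1_L = f' \cdot u$. The function $f'$ is
recognizable and, as a product, has the two-loop property. We can write
\[
f' = c \cdot 1_L + \iota h,
\]
where $h \colon \Sigma^* \to K$ vanishes outside $L$. The function
$\iota h$ is recognizable over $T$. Its residuals lie in a finitely
generated $T$-module, so they generate a finitely generated module,
which is annihilated by $\m$. Hence $h$ is recognizable over $K$.

\emph{Case 1: $c \in I$.} Then $f' = \iota h'$, where $h'$ is
recognizable over $K$. Reducing the ratios of $f'$ modulo $\m$ shows
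that $h'$ has the one-loop property. By Proposition~\ref{prop:field}, it
is computed by an unambiguous WFA over $K$. Lifting its weights and
multiplying the initial ones by $\iota$ gives an unambiguous WFA for
$f'$.

\emph{Case 2: $c \notin I$.} We check that $h$ satisfies the hypothesis
of Lemma~\ref{lem:additive}. Given $x, y, w, y', z$, take $N, r, r'$
from the two-loop property of $f'$. After passing to a multiple of $N$,
the strings $x y^{iN} w y'^{jN} z$ with $i, j \geq 1$ are all in $L$ or
all outside it. In the second case, the values $a_{i,j}$ of $h$ on these
strings are $0$. In the first case,
\[
c + \iota a_{i+1,j} = r\,(c + \iota a_{i,j}).
\]
Thus $(r - 1)c \in I$. As $c \notin I$, the element $r - 1$ is not a
unit, so $r\iota = \iota$. It follows that
\begin{equation}
\label{eq:diff}
\iota\,(a_{i+1,j} - a_{i,j}) = (r - 1)\,c .
\end{equation}
The right side does not depend on $i$ or $j$. The same argument applies
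to the second index, so the hypothesis holds.

If $\iota \notin Tc$, then $I \cap Tc = 0$ by the minimality of $I$, and
the differences in \eqref{eq:diff} are zero. By
Lemma~\ref{lem:additive}, $h$ takes finitely many values, each on a
regular language. The same is then true of $f'$, which is therefore
unambiguous.

Otherwise $\iota = c\theta$ for some $\theta \in T$. Since
$c \notin I$, we have $\theta \in \m$, so $\iota\theta = 0$. In the
automaton given by Lemma~\ref{lem:additive}, replace each weight $a$ by
$1 + \theta\tilde a$, where $\tilde a \in T$ lifts $a$, and then
multiply the initial weights by $c$. A path whose weights were
$a_0, \ldots, a_m$ now has weight
\[
c \prod_{t} (1 + \theta \tilde a_t) = c + \iota \sum_{t} a_t .
\]
So $c + \iota h$ is unambiguous, and so is
$f' = (c + \iota h) \cdot 1_L$. \qed
\end{proof}

The weights obtained in this way lie in a ring that is usually much
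larger than the given semiring. The next lemma brings them back. Its
proof uses the classical decomposition of a path into simple cycles.

\begin{lemma}
\label{lem:descent}
Let $f$ be unambiguous over a ring $T$, and let $H$ be a multiplicative
submonoid of $T$. Suppose that $f$ has the one-loop property with ratios
in $H$. Then $f$ is computed by an unambiguous WFA whose initial and
transition weights are in $H$ and whose final weights are values of $f$.
\end{lemma}
\begin{proof}
Let $B$ be an unambiguous WFA for $f$, and let $\mathcal C$ be the
finite set of its simple cycles, each with a base state. Read an
accepting path from left to right, and erase a cycle as soon as a state
is repeated. This leaves a simple accepting path $\pi$ and a vector
$n \in \Nset^{\mathcal C}$ that counts the erased cycles. Writing
$w[\cdot]$ for weights, the weight of the original path is
\[
F_\pi(n) = w[\pi] \prod_{C \in \mathcal C} w[C]^{n_C} .
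\]
Call $n$ \emph{realizable} for $\pi$ if $\pi$ and the cycles with
$n_C > 0$ form a connected graph. This depends only on the support of
$n$, and holds for the vectors obtained by erasure. If $n$ is
realizable, then by Euler's theorem some accepting path consists of the
transitions of $\pi$ and of $n_C$ copies of each $C$. Since $B$ is
unambiguous, $F_\pi(n)$ is then a value of $f$.

For each $\pi$ and $C$, consider the set
\[
U_{\pi,C} = \set{n \in \Nset^{\mathcal C} \colon
F_\pi(n)\, w[C]^k = r\, F_\pi(n) \text{ for some } k \geq 1,\ r \in H}.
\]
It is upward closed, and a pair $(k, r)$ that works for $n$ works for
all larger vectors. By Dickson's lemma, the set has finitely many
minimal elements. Fix a pair $(k, r)$ for each minimal element of each
$U_{\pi,C}$. Let $N$ be a common multiple of these integers $k$ that
exceeds all the coordinates of the minimal elements.

We claim that if $n$ is realizable for $\pi$ and $n_C \geq N$, then
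\begin{equation}
\label{eq:ratio}
F_\pi(n)\, w[C]^N = r_{\pi,n,C}\, F_\pi(n)
\qquad \text{for some } r_{\pi,n,C} \in H .
\end{equation}
Indeed, an accepting path realizing $n$ visits the base state of $C$.
Inserting $j$ further copies of $C$ there shows that
$f(x y^j z) = F_\pi(n)\, w[C]^j$ for suitable $x, y, z$. By the one-loop
property, some vector obtained from $n$ by increasing only $n_C$ lies in
$U_{\pi,C}$. That vector is above a minimal element $m$. Since
$m_C < N \leq n_C$, we also have $n \geq m$. Iterating the identity
attached to $m$ gives \eqref{eq:ratio}.

For $n \in \Nset^{\mathcal C}$, let $\bar n_C = n_C$ if $n_C < N$, and
otherwise let $\bar n_C$ be the integer in $[N, 2N - 1]$ congruent to
$n_C$ modulo $N$. If $n$ is realizable then so is $\bar n$, and
\eqref{eq:ratio} gives
\begin{equation}
\label{eq:reduce}
F_\pi(n) = F_\pi(\bar n) \prod_{C \colon n_C \geq N}
r_{\pi, \bar n, C}^{\,(n_C - \bar n_C)/N} .
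\end{equation}

The new WFA starts by guessing $\pi$ and a realizable
$\bar n \in [0, 2N - 1]^{\mathcal C}$. It then follows a path of $B$ and
erases its cycles. It stores the current simple path and one counter for
each cycle, which steps from $2N - 1$ back to $N$. When
$\bar n_C \geq N$, a transition on which the counter of $C$ steps back
has weight $r_{\pi, \bar n, C}$. All other transition weights, and the
initial weights, are $1$. A state is final if the stored path and
counters agree with the guess, and its final weight is $F_\pi(\bar n)$.
The accepting paths of this WFA correspond bijectively to those of $B$,
and by \eqref{eq:reduce} they have the same weights. \qed
\end{proof}

\begin{theorem}
\label{th:main}
Let $\Sset$ be a subsemiring of a commutative Noetherian ring $R$, and
let $f$ be recognizable over $\Sset$.
\begin{enumerate}
\item $f$ is unambiguous over $\Sset$ if and only if it has the two-loop
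property.
\item $f$ is deterministic over $\Sset$ if and only if it has the
uniform loop property.
\end{enumerate}
\end{theorem}
\begin{proof}
Necessity is Proposition~\ref{prop:necessary}. For sufficiency, take a
primary decomposition
$0 = \mathfrak q_1 \cap \cdots \cap \mathfrak q_s$ in $R$ \cite{AM1969}.
In $R/\mathfrak q_t$ every zero divisor is nilpotent, so this ring
embeds in its localization $T_t$ at its nilradical, which is Artinian
and local. Thus $R$ embeds in $T = T_1 \times \cdots \times T_s$.

Suppose that $f$ has the two-loop property. By
Proposition~\ref{prop:artin}, its image in each $T_t$ is unambiguous, so
$f$ is unambiguous over $T$. Lemma~\ref{lem:descent} with $H = \Sset$
proves the first assertion.

Suppose that $f(x) = \alpha M_x \beta$ has the uniform loop property.
Since $R$ is Noetherian, there are strings $z_1, \ldots, z_k$ such that
every column $M_z \beta$ is an $R$-linear combination of the columns
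$M_{z_t} \beta$. Let
\[
F(x) = \big(f(x z_1), \ldots, f(x z_k)\big) \in T^k .
\]
Each component is recognizable and has the uniform loop property, hence
the two-loop property. So $F$ is unambiguous over $T^k$. Moreover, $F$
has the one-loop property with ratios in the diagonal copy of $\Sset$ in
$T^k$, since the ratio in the uniform loop property does not depend on
the suffix. Apply Lemma~\ref{lem:descent} to that copy of $\Sset$. It
yields a finite set $\mathcal X$ of strings, which we may assume
contains $\e$, such that for every $x$ there are $x' \in \mathcal X$ and
$r \in \Sset$ with $F(x) = r F(x')$. By the choice of the $z_t$, this
means that $f(xz) = r f(x'z)$ for all $z$.

Take $\mathcal X$ as the set of states, with initial state $\e$ of
weight $1$, and give each $x \in \mathcal X$ the final weight $f(x)$.
For $x \in \mathcal X$ and $a \in \Sigma$, choose $x'$ and $r$ for the
string $xa$, and add the transition $x \xrightarrow{a} x'$ of weight
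$r$. This deterministic WFA computes $f$, by induction on the length of
the input. \qed
\end{proof}

A finitely generated semiring with cancellative addition embeds in its
ring of differences, which is Noetherian, so the theorem applies to it.
Since a WFA has finitely many weights, this also settles the case of an
arbitrary semiring with cancellative addition. There, $f$ is unambiguous
or deterministic if and only if the corresponding property holds with
all ratios in some finitely generated subsemiring.

When there are no nilpotent elements, the characterization can be
simplified. We use the theorem of Bell and Smertnig \cite{BS2021}: a
recognizable function over a field $K$ whose nonzero values lie in a
finitely generated subgroup of $K^\times$ is unambiguous over $K$.

\begin{corollary}
\label{cor:reduced}
In Theorem~\ref{th:main}, assume that $R$ has no nonzero nilpotent
element. Then the following are equivalent:
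\begin{enumerate}
\item $f$ is unambiguous over $\Sset$;
\item $f$ has the one-loop property;
\item the values of $f$ lie in a finitely generated multiplicative
submonoid of $\Sset$.
\end{enumerate}
\end{corollary}
\begin{proof}
We can now take $T$ to be a finite product of fields. So (2) implies (1)
by Proposition~\ref{prop:field} and Lemma~\ref{lem:descent}. Clearly (1)
implies (3), with the weights and $0$ as generators.

Assume (3), and let $H$ be the submonoid. By \cite{BS2021}, $f$ is
unambiguous over $T$. Given $x, y, z$, there are thus $N$ and
$\lambda \in T$ such that $a_j = f(x y^{jN} z)$ satisfies
$a_{j+1} = \lambda a_j$ for $j \geq 1$. Write each $a_j$ as a monomial
in the generators of $H$. By Dickson's lemma, there are $j, k \geq 1$
and $r \in H$ with $a_{j+k} = r a_j$. Multiplying by powers of $\lambda$
gives $a_{i+k} = r a_i$ for all $i \geq j$. The one-loop condition
therefore holds with exponent $Njk$ and ratio $r^j \in \Sset$. \qed
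\end{proof}

\section{Deciding the conditions}
\label{sec:decide}

In this section, $R$ is a commutative algebra over $\Zset$ or $\Qset$,
given by finitely many generators and relations. Gr\"obner bases provide
algorithms for elimination, for membership in submodules of $R^m$, and
for kernels of linear maps \cite{AL1994}. It is also decidable whether
an ideal of $R$ is prime \cite{GTZ1988}.

The exponent $N$ in Definition~\ref{def:loops} is not bounded in
advance. We bound it with two applications of the following lemma.

\begin{lemma}
\label{lem:bound}
Given $R$, a finitely presented $R$-module $P$ and $d \geq 1$, one can
compute an integer $k(P, d) \geq 1$ with the following property. If a
sequence of order $d$ in $P$ vanishes at all positive multiples of some
positive integer, then it vanishes at all positive multiples of
$k(P, d)$.
\end{lemma}

\begin{proposition}
\label{prop:local}
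Given a WFA over $R$, one can decide whether the two-loop condition
holds for given strings $x, y, w, y', z$, and whether the uniform loop
condition holds for given strings $x, y$.
\end{proposition}
\begin{proof}
Let the WFA have $n$ states and compute $f$. Let $k_0 = k(R, n)$ and
\[
v_{i,j} = f(x y^{i k_0} w y'^{j k_0} z) \qquad (i, j \geq 1).
\]
We claim that the two-loop condition holds for these strings if and only
if
\begin{equation}
\label{eq:shift}
v_{i+k,j} = r\, v_{i,j} \text{ for all } i, j \geq 1,
\quad \text{for some } k \geq 1 \text{ and } r \in R,
\end{equation}
and the same is true for the second index. If these two statements hold
with $k$ and $k'$, take $N = k_0 k k'$. Conversely, suppose that the
condition holds with $N = k_0 k$ and first ratio $r$. The array
\[
c_{i,j} = f(x y^{i+N} w y'^j z) - r\, f(x y^i w y'^j z)
\]
has order $n$ in each index, and vanishes when $i$ and $j$ are positive
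multiples of $N$. Applying Lemma~\ref{lem:bound} to each index in turn,
we see that it vanishes when $i$ and $j$ are positive multiples of
$k_0$. This is \eqref{eq:shift}. The second index is treated in the same
way.

It remains to decide \eqref{eq:shift}. For $k \geq 0$, let
$v^{(k)} = (v_{i+k,j})_{1 \leq i, j \leq n} \in R^{n \times n}$. Let
$b_k$ be the class of $v^{(k)}$ in $P = R^{n \times n} / R v^{(0)}$. The
sequence $(b_k)_{k \geq 1}$ has order $n$. An array of order $n$ in each
index is zero as soon as its entries with $i, j \leq n$ are zero. So
\eqref{eq:shift} holds for a given $k$ if and only if $b_k = 0$. In that
case it also holds for every positive multiple of $k$. By
Lemma~\ref{lem:bound}, some $k$ works if and only if $b_{k(P,n)} = 0$,
and this can be tested.

For the uniform loop condition, first compute strings
$z_1, \ldots, z_m$ whose columns $M_{z_t} \beta$ generate the module
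spanned by all the $M_z \beta$. To do so, start from $\beta$ and add
products by the matrices $M_a$ until the module is stable. This ends
because $R$ is Noetherian. Put $v_{i,t} = f(x y^{i k_0} z_t)$. As above,
the condition holds for $x, y$ if and only if there are $k \geq 1$ and
$r \in R$ with $v_{i+k,t} = r\, v_{i,t}$ for all $i \geq 1$ and all $t$.
This is decided in the same way, in a quotient of $R^{n \times m}$. \qed
\end{proof}

\begin{theorem}
\label{th:decide}
There is an algorithm that takes a finitely generated commutative
algebra $R$ over $\Zset$ or $\Qset$ and a WFA $A$ over $R$, decides
whether $A$ has an unambiguous equivalent over $R$, and constructs one
if it does. The same holds for deterministic equivalents.
\end{theorem}
\begin{proof}
Equivalence of two WFAs over $R$ is decidable. Form their difference,
compute generating columns as in the last proof, and test whether the
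initial row annihilates them.

Run two searches in parallel. The first enumerates the unambiguous WFAs
over $R$ and tests each for equivalence with $A$. The second enumerates
the tuples $(x, y, w, y', z)$ and uses Proposition~\ref{prop:local} to
look for one that violates the two-loop condition. By
Theorem~\ref{th:main}, exactly one of the searches succeeds. For
determinization, use deterministic WFAs and the uniform loop condition.
\qed
\end{proof}

The theorem extends to any subsemiring $\Sset$ of $R$ with decidable
membership such that each element of $R$ has a positive power in
$\Sset$. Indeed, replacing $N$ by a multiple moves the ratios into
$\Sset$. This covers $\Nset \subset \Zset$ and
$\Qset_+ \subset \Qset$. It also covers the rational \emph{expectation
semiring}
\[
\Eset = \set{p + q\eta \colon p \in \Qset_+,\ q \in \Qset}
\subset \Qset[\eta]/(\eta^2)
\]
and its vector-valued and second-order versions.

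\section{Examples and a lower bound}
\label{sec:examples}

Our first example shows that the second loop is needed, and that
Corollary~\ref{cor:reduced} fails in the presence of nilpotent elements.
Over $\Eset$, let $f(a^k b^m) = 1 + km\,\eta$, and let $f$ be $0$
outside $a^* b^*$. This function is recognizable, and its nonzero values
are powers of $1 + \eta$. For any $x, y, z$, the sequence
$f(x y^{2j} z)$, $j \geq 1$, is either zero or of the form
$1 + (\delta_0 + \delta j)\eta$, which has ratio $1 + \delta\eta$. So
$f$ has the one-loop property. However, the ratio of
$f(a^{(i+1)N} b^{jN})$ to $f(a^{iN} b^{jN})$ is $1 + jN^2\eta$, which
depends on $j$. Thus $f$ is not unambiguous.

The second example shows that the problem over a domain differs from the
problem over its field of fractions. Let
$R = \set{p \in \Qset[t] \colon p(0) = p(1)}$, a finitely generated
$\Qset$-algebra. For $\lambda \in \Qset[t]$, let
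$f(a^j) = (t^2 - t)\lambda^j$. This function is recognizable over $R$,
because $\Qset[t] = R + Rt$ is a finitely generated $R$-module. Over
$\Qset(t)$, one state computes it. By Theorem~\ref{th:main}, it is
unambiguous over $R$ if and only if $\lambda^N \in R$ for some
$N \geq 1$, that is, if and only if $\lambda(0) = \pm\lambda(1)$.

Finally, nilpotent weights make the decision problems hard in a simple
way. A nonzero probability can hide a growing expectation, while a zero
probability exposes it.

\begin{theorem}
\label{th:hard}
Disambiguability and determinizability over $\Eset$ are PSPACE-hard.
\end{theorem}
\begin{proof}
It is PSPACE-complete to decide whether given complete deterministic
automata $D_1, \ldots, D_k$ over $\Sigma$ accept a common string
\cite{Kozen1977}. Let $c(w)$ be the number of them that reject $w$. With
a new letter $\#$, define
\[
f(w \#^j) = c(w) + j\eta \qquad (w \in \Sigma^*,\ j \geq 0),
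\]
and let $f$ be $0$ on all other strings. A WFA of polynomial size
computes $f$. The disjoint union of the complemented automata, followed
by a loop on $\#$, gives the first term. Three more states, which pick
one occurrence of $\#$ and give it weight $\eta$, give the second.

If no string is accepted by all the $D_t$, then $1 \leq c(w) \leq k$ for
all $w$, and $f(w \#^j) = c(w)\,(1 + \eta/c(w))^j$. This function is
deterministic. If some $w$ is accepted by all of them, then
$f(w \#^j) = j\eta$. The equations $2N\eta = rN\eta$ and
$3N\eta = 2rN\eta$ have no common solution $r$. So the one-loop property
fails and $f$ is not unambiguous. \qed
\end{proof}

\section{Conclusion}

Over any semiring contained in a commutative Noetherian ring, every
obstruction to disambiguation appears on two loops, and every
obstruction to determinization appears on one. This gives decision
procedures for all finitely generated commutative rings and for the
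rational probability and expectation semirings. We leave open the exact
complexity of the two problems, for a fixed ring such as $\Qset$ or
$\Qset[\eta]/(\eta^2)$ as well as for a ring given in the input. We also
leave open their decidability over semirings such as
$\Nset[t_1, \ldots, t_k]$. Theorem~\ref{th:main} applies there, but one
would need to decide whether a polynomial has a power with nonnegative
coefficients.

\begin{thebibliography}{99}

\bibitem{AL1994}
W.~W. Adams and P.~Loustaunau.
\newblock {\em An Introduction to Gr\"obner Bases}.
\newblock American Mathematical Society, 1994.

\bibitem{AAS1}
S.~Almagor, G.~Arbel, and S.~Sheinvald.
\newblock Determinization of min-plus weighted automata is decidable.
\newblock In {\em SODA}, 2026. arXiv:2503.23826.

\bibitem{AAS2}
S.~Almagor, G.~Arbel, and S.~Sheinvald.
\newblock Unambiguisability and register minimisation of min-plus models.
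\newblock In {\em ICALP}, 2026. arXiv:2512.09484.

\bibitem{AM1969}
M.~F. Atiyah and I.~G. Macdonald.
\newblock {\em Introduction to Commutative Algebra}.
\newblock Addison-Wesley, 1969.

\bibitem{BS2021}
J.~P. Bell and D.~Smertnig.
\newblock Noncommutative rational P\'olya series.
\newblock {\em Selecta Mathematica}, 27, 2021. arXiv:1906.07271.

\bibitem{BS2023}
J.~P. Bell and D.~Smertnig.
\newblock Computing the linear hull: Deciding Deterministic? and
Unambiguous? for weighted automata over fields.
\newblock In {\em LICS}, 2023. arXiv:2209.02260.

\bibitem{BLR2024}
Y.~I. Benalioua, N.~Lhote, and P.-A. Reynier.
\newblock Minimizing cost register automata over a field.
\newblock In {\em MFCS}, 2024.

\bibitem{BR2011}
J.~Berstel and C.~Reutenauer.
\newblock {\em Noncommutative Rational Series with Applications}.
\newblock Cambridge University Press, 2011.

\bibitem{CDL2023}
T.~Colcombet, G.~Dou\'eneau-Tabot, and A.~Lopez.
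\newblock $\Zset$-polyregular functions.
\newblock In {\em LICS}, 2023.

\bibitem{Eisner2002}
J.~Eisner.
\newblock Parameter estimation for probabilistic finite-state transducers.
\newblock In {\em ACL}, 2002.

\bibitem{GTZ1988}
P.~Gianni, B.~Trager, and G.~Zacharias.
\newblock Gr\"obner bases and primary decomposition of polynomial ideals.
\newblock {\em Journal of Symbolic Computation}, 6:149--167, 1988.

\bibitem{JMP2024}
I.~Jecker, F.~Mazowiecki, and D.~Purser.
\newblock Determinisation and unambiguisation of polynomially-ambiguous
rational weighted automata.
\newblock In {\em LICS}, 2024. arXiv:2310.02204.

\bibitem{Kozen1977}
D.~Kozen.
\newblock Lower bounds for natural proof systems.
\newblock In {\em FOCS}, 1977.

\bibitem{LiEisner2009}
Z.~Li and J.~Eisner.
\newblock First- and second-order expectation semirings with applications
to minimum-risk training on translation forests.
\newblock In {\em EMNLP}, 2009.

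\bibitem{MZ1975}
R.~McNaughton and Y.~Zalcstein.
\newblock The Burnside problem for semigroups.
\newblock {\em Journal of Algebra}, 34:292--299, 1975.

\bibitem{Mohri1997}
M.~Mohri.
\newblock Finite-state transducers in language and speech processing.
\newblock {\em Computational Linguistics}, 23(2):269--311, 1997.

\bibitem{MohriRiley2014}
M.~Mohri and M.~D. Riley.
\newblock On the disambiguation of weighted automata.
\newblock arXiv:1405.0500, 2014.

\bibitem{Schutzenberger1962}
M.-P. Sch\"utzenberger.
\newblock Finite counting automata.
\newblock {\em Information and Control}, 5:91--107, 1962.

\bibitem{Wehrfritz1973}
B.~A.~F. Wehrfritz.
\newblock {\em Infinite Linear Groups}.
\newblock Springer, 1973.

\end{thebibliography}

\newpage
\appendix

\section*{Appendix}

\section{Proof of Lemma~\ref{lem:rec}}

\begin{proof}
Write $a_j = u\, C^{j-1} v$, where $C$ is the companion matrix of
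$\chi$, and put $C$ in Jordan form over an algebraic closure of $K$. For
$j > d$ the nilpotent blocks contribute nothing, so
\[
a_j = \sum_{\mu} \mu^j\, u_\mu U_\mu^{\,j} v_\mu .
\]
Here $\mu$ ranges over the nonzero roots of $\chi$, the matrix $U_\mu$
is unipotent of size at most $d$, and $u_\mu, v_\mu$ are fixed vectors.
In characteristic $0$, the entries of $U_\mu^{Nj}$ are polynomials in
$j$. In characteristic $p$, we have $U_\mu^N = 1$, since $p^d$ divides
$N$. As $N > d$, we get
\[
b_j = \sum_\lambda p_\lambda(j)\, \lambda^j \qquad (j \geq 1),
\]
where $\lambda$ ranges over the distinct values $\mu^N$. The $p_\lambda$
are polynomials, and are constant in positive characteristic.

If $\mu^N/\mu'^N$ is a root of unity then so is $\mu/\mu'$, and
$\mu^N = \mu'^N$ by the choice of $N$. The numbers $\lambda^k$ are
therefore distinct. The sequences $j \mapsto \nu^j$ with $\nu \neq 0$
are linearly independent, and in characteristic $0$ so are the sequences
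$j \mapsto j^e \nu^j$. Hence the expression
$b_{kj} = \sum_\lambda p_\lambda(kj)\, (\lambda^k)^j$ vanishes for all
$j \geq 1$ only if every $p_\lambda$ is zero. This proves (1).

For (2), if $r = 0$ then $b_{2kj} = 0$ for all $j \geq 1$, so $b$ is
zero by (1). If $r \neq 0$ then $b_{kj} = (b_k/r)\, r^j$. By
independence, at most one $p_\lambda$ is nonzero, and it is constant.
Thus either $b$ is zero and we take $\lambda = 0$, or
$b_2 = \lambda b_1$ with $b_1 \neq 0$, in which case $\lambda \in K$.
\qed
\end{proof}

\section{Proof of Lemma~\ref{lem:burnside}}

\begin{proof}
We use Schur's theorem in the following form \cite{Wehrfritz1973}: over
any field, a finitely generated linear group whose elements have finite
order is finite. It applies to subgroups of $\mathrm{PGL}_r(K)$, which
is a linear group through its action on $r \times r$ matrices by
conjugation.

Matrices act on row vectors, and all maps are considered up to nonzero
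scalar factors. Let $\mathcal M_r$ be the set of elements of rank at
least $r$. We show by downward induction that $\mathcal M_r$ is finite
for $r \geq 1$. It is empty for large $r$. Assume that
$\mathcal M_{r+1}$ is finite. Let $\mathcal Z$ be the finite set of
matrices of rank $r$ of the form $PM$, where
$P \in \mathcal M_{r+1} \cup \set{1}$ and $M$ is a generator.

Consider a nonempty product of generators that has rank $r$. All its
factors have rank at least $r$. By repeatedly removing the shortest
nonempty prefix of rank $r$, we write it as $Z_1 \cdots Z_k P$, with
$Z_t \in \mathcal Z$ and $P \in \mathcal M_{r+1} \cup \set{1}$.

Form a finite graph whose vertices are the row spaces $E_Z$ of the
matrices $Z \in \mathcal Z$. There is an edge labeled $Z$ from $E$ to
$E_Z$ whenever $EZ = E_Z$, and this edge induces an isomorphism. Since
$Z_1 \cdots Z_k$ has rank $r$, the labels $Z_2, \ldots, Z_k$ form a path
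from $E_{Z_1}$. The product is determined by $Z_1$ and the isomorphism
induced by that path. So it suffices to show that paths induce finitely
many isomorphisms.

A closed path at $E$ induces an automorphism $g$ of $E$, which is the
restriction of some $M \in \mathcal M$. From $M^{2N} = \lambda M^N$ we
see that $g^N$ is scalar. The closed paths at $E$ therefore induce a
subgroup $\Gamma$ of $\mathrm{PGL}(E)$ whose elements have finite order.
It also follows that, inside a strongly connected component, the inverse
of the map induced by a path is induced by a path.

For each $E'$ in the component of $E$, fix the map $\tau_{E'}$ induced
by some path from $E$ to $E'$. The group $\Gamma$ is generated by the
finitely many maps $\tau_{E'} Z\, \tau_{E''}^{-1}$, one for each edge
from $E'$ to $E''$ labeled $Z$ in the component. By Schur's theorem,
$\Gamma$ is finite. Every path from $E'$ to $E''$ induces an element of
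$\tau_{E'}^{-1} \Gamma\, \tau_{E''}$, so the paths inside a component
induce finitely many maps. An arbitrary path visits each component at
most once, which completes the induction.

For the last assertion, apply the first one to the block diagonal
matrices $\mathrm{diag}(M, 1)$. Two of these are proportional only if
they are equal. \qed
\end{proof}

\section{Proof of Lemma~\ref{lem:bound}}

\begin{proof}
We first compute a chain $0 = P_0 \subset \cdots \subset P_m = P$ with
$P_t / P_{t-1} \cong R/\p_t$ for prime ideals $\p_t$. A nonzero module
over a Noetherian ring has an element whose annihilator is prime. While
$P_{t-1} \neq P$, we find such an element of $P/P_{t-1}$ by enumeration,
and let it generate $P_t / P_{t-1}$. The process ends because $P$ is
Noetherian.

Next, let $K$ be the field of fractions of $R/\p_t$, and let $K_0$ be
its prime field. By elimination, we find the characteristic, a maximal
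set $\mathbf s$ of generators that is algebraically independent over
$K_0$, and a nonzero polynomial equation over $K_0(\mathbf s)$ for each
remaining generator. The product $e$ of the degrees of these equations
bounds $[K : K_0(\mathbf s)]$.

Let $\zeta$ be a root of unity that is a quotient of two roots of a
polynomial of degree $d$ over $K$. It has degree at most $e d^2$ over
$K_0(\mathbf s)$. Since $\zeta$ is algebraic over $K_0$ and $\mathbf s$
is algebraically independent, it has the same degree over $K_0$. This
bounds its order effectively. We can thus compute an integer $N_t$ that
is adequate for every monic polynomial of degree $d$ over $K$. Let
$k(P, d) = N_1 \cdots N_m$.

Let $(b_j)_{j \geq 1}$ have order $d$ and vanish at all positive
multiples of some $k$. By Lemma~\ref{lem:rec}(1), applied to its image
in $P_m / P_{m-1}$, the subsequence $(b_{N_m j})_{j \geq 1}$ lies in
$P_{m-1}$. This subsequence still vanishes at the positive multiples of
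$k$. It has order $d$, by the Cayley--Hamilton theorem applied to the
$N_m$th power of the companion matrix. Repeating the argument down the
chain shows that $b_{k(P,d)\, j} \in P_0 = 0$ for all $j \geq 1$. \qed
\end{proof}

\end{document}
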